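\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Emergence of Space in an Arbitrary Spacetime and the
Uniqueness of Lovelock Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{35mm}
\centerline{{\bf Abstract}} \vspace{5mm}
Padmanabhan's law of emergence equates the growth of the Hubble volume to the
difference between the numbers of surface and bulk degrees of freedom. Cai
[arXiv:1207.0622] extended it to flat Friedmann-Robertson-Walker (FRW) universes
in Lovelock gravity, and later work has allowed any spatial curvature and any
entropy-area relation, still within FRW symmetry. Here we remove the symmetry.
Using the Jacobson-Myers entropy of local horizon elements, we formulate the law
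for freely falling observers in an arbitrary spacetime, and prove that it holds
for all of them if and only if the full nonlinear Lovelock equations hold. We
also prove a converse. Among local counting rules, which may involve any number
of derivatives of the spatial metric, only the Lovelock ones are compatible with
conservation of energy and momentum. The number of surface degrees of freedom is
thereby fixed by the entropy, up to a cosmological term. In four dimensions the
only entropy-area relation that survives is the linear one.
\end{titlepage}

\setcounter{page}{2}

Horizons have a temperature and an entropy, and this has long suggested that the
gravitational field equations describe the collective behavior of some
microscopic system. The suggestion goes back to Sakharov's induced
gravity~\cite{Sakharov}, and has since been developed through horizon
thermodynamics, equipartition and entropic forces~\cite{Review,Verlinde}. Any
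principle of this kind faces two tests. It should give all components of the
field equations without help from a symmetry, and it should continue to work
when the entropy is not proportional to the area.

Jacobson~\cite{Jac} met the first test for Einstein gravity by imposing the
Clausius relation on every local Rindler horizon. The second is harder. For
$f(R)$ gravity an entropy production term is needed~\cite{EGJ}. Guedens,
Jacobson and Sarkar~\cite{GJS} pointed out that this method does not even
produce a tensor equation when the entropy depends on the intrinsic curvature of
the horizon, as it does in Lovelock gravity. Higher curvature equations have
instead been obtained from entropies of Noether charge type, defined with an
approximate Killing vector on a local causal horizon~\cite{GJS,DLM} or on a
stretched light cone~\cite{PS}.

For a Friedmann-Robertson-Walker (FRW) universe, Padmanabhan~\cite{Pad12}
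proposed a different principle, the law of emergence: the Hubble volume grows at
a rate set by the difference $N_{\rm sur}-N_{\rm bulk}$ between the numbers of
degrees of freedom on its surface and in its interior. Cai~\cite{Cai} introduced
an effective volume and a modified $N_{\rm sur}$, and obtained the flat
Friedmann equations of Gauss-Bonnet and Lovelock gravity (see also \cite{YLW}).
He left two questions, namely how spatial curvature enters and why $N_{\rm sur}$
is not proportional to the entropy. Sheykhi~\cite{Sheykhi} included spatial
curvature by passing to the apparent horizon, inserting an extra factor in the
law and setting an integration constant to zero. Hassan Basari, Krishna and
Mathew~\cite{BKM} used the first law to find the $N_{\rm sur}$ that goes with
any given entropy-area relation. There is also a non-equilibrium version for
$f(R)$ gravity~\cite{BKPM}, and there are many applications to generalized
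entropies, reviewed in \cite{SLLT}.

To our knowledge, all these forms of the law assume FRW symmetry. An evolution
equation driven by $N_{\rm sur}-N_{\rm bulk}$ is known for general spacetimes,
in Einstein gravity~\cite{Pad14} and in Lovelock gravity~\cite{CP}. However, it
governs the gravitational momentum rather than a volume, and its temperature is
the Unruh temperature, which vanishes for freely falling observers. Chakraborty
and Padmanabhan stress that it is structurally different from the law of
emergence, and that the latter holds only for a Friedmann universe~\cite{CP}. In
this note we extend the law of emergence itself to an arbitrary spacetime and
show that it is equivalent to the full Lovelock equations. We then show that,
within a large class of local rules, no other extension exists.

We begin by recalling the law in the form of \cite{Cai}. Spacetime has dimension
$n+1\ge4$, and we put $G=L_p^{n-1}$, $\alpha=(n-1)/[2(n-2)]$ and $M=[n/2]$. A
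Hubble rate $H>0$ defines a volume $V=\Omega_n/H^n$, an area $A=nHV$ and a
temperature $T_H=H/2\pi$, where $\Omega_n$ is the volume of the unit $n$-ball.
With $S$ the entropy of the screen and $\tilde A=4GS$ its effective area, the
law reads
\begin{equation}
\label{law}
\alpha\frac{d\tilde V}{dt}=G\,(N_{\rm sur}-N_{\rm bulk}),\qquad
\frac{d\tilde V}{dt}\equiv\frac{1}{(n-1)H}\frac{d\tilde A}{dt},
\end{equation}
where
\begin{equation}
\label{bulk}
N_{\rm bulk}=-\frac{2E_{\rm Komar}}{T_H},\qquad
E_{\rm Komar}=\frac{(n-2)\rho+np}{n-2}\,V .
\end{equation}
For a flat FRW universe in Lovelock gravity, Cai took $S$ from the black hole
entropy and postulated $N_{\rm sur}$:
\begin{equation}
\label{cai}
S=\frac{A}{4G}\sum_{m=1}^{M}\frac{m(n-1)}{n+1-2m}\,\hat c_mH^{2m-2},\qquad
N_{\rm sur}=\frac{\alpha A}{GH^2}\,f(H^2).
\end{equation}
Here $f(X)=\sum_{m=0}^M\hat c_mX^m$, and we have added a cosmological term
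$\hat c_0$. It will be convenient to write in all cases
\begin{equation}
\label{reduced}
N_{\rm sur}=\frac{\alpha V}{GH}\,\cN .
\end{equation}

A general spacetime has no preferred observers, so we follow the strategy of
\cite{Jac} and use all of them. Take an event $q$ and a piece $\Sigma$ of a
spacelike hypersurface through it, with induced metric $h$ and connection $D$.
The future directed geodesics normal to $\Sigma$ form a flow with velocity $u$,
proper time $t$ and symmetric expansion tensor $K^i{}_j=\nabla_ju^i$. We set
$H=\tr K/n$, and a dot denotes the covariant derivative along $u$. We speak of a
{\it local Hubble flow at $q$} if $K=H{\bf 1}$ at the single event $q$, with
$H>0$. Such a flow exists for every $q$, every future unit timelike $u$ and
every $H>0$. Indeed, in normal coordinates at $q$ with $\partial_0=u$, one may
take
\begin{equation}
\label{slice}
\Sigma:\quad x^0=\tfrac12H\,\delta_{ij}x^ix^j .
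\end{equation}
We use orthonormal frames with $e_0=u$ and signature $(-,+,\dots,+)$, and the
sectional curvature of de Sitter space is positive. The geodesic deviation,
Gauss and Codazzi equations of any flow are
\begin{align}
Y^i{}_j&\equiv R^{0i}{}_{0j}=(\dot K+K^2)^i{}_j, \label{ricc}\\
\cR^{ij}{}_{kl}&\equiv R^{ij}{}_{kl}
 =R^{(h)ij}{}_{kl}+K^i{}_kK^j{}_l-K^i{}_lK^j{}_k, \label{gauss}\\
B^i{}_{jk}&\equiv R^{0i}{}_{jk}=D_jK^i{}_k-D_kK^i{}_j . \label{cod}
\end{align}
Thus $\cR$ and $B$ are fixed by the data on $\Sigma$, while the tidal tensor $Y$
contains the rate of change of the expansion.

For any symmetric spacetime tensor $Z$, define its Komar component by
\begin{equation}
\label{bracket}
[Z]_u=(n-1)Z_{\mu\nu}u^\mu u^\nu+Z^\mu{}_\mu .
\end{equation}
For an arbitrary stress tensor, $[T]_u=(n-2)\rho+np$, where $\rho$ and $p$ are
the energy density and mean pressure measured by $u$. So (\ref{bulk}) needs no
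change, and gives
\begin{equation}
\label{bulk2}
GN_{\rm bulk}=-\frac{\alpha V}{H}\,\frac{8\pi G}{n-1}\,[T]_u .
\end{equation}
We shall often use the fact that
\begin{equation}
\label{inj}
[Z]_u=0\ \text{ for all future unit timelike } u
\quad\Longrightarrow\quad Z=0 .
\end{equation}
To see this, note that the quadratic form
$(n-1)Z_{\mu\nu}-g_{\mu\nu}Z^\lambda{}_\lambda$ then vanishes on an open cone,
and hence identically. Its trace is $-2Z^\lambda{}_\lambda$, so $Z=0$.

Consider first Einstein gravity, where $\tilde V=V$ and
$N_{\rm sur}=\alpha A/G$. The trace of (\ref{ricc}) gives, at $q$,
\begin{equation}
\label{einstein}
\frac{dV}{dt}=-\frac VH\tr\dot K=A+\frac VH\,R_{\mu\nu}u^\mu u^\nu .
\end{equation}
The law becomes $(n-1)R_{\mu\nu}u^\mu u^\nu=8\pi G[T]_u$. The left side is the
Komar component of the Einstein tensor, so by (\ref{inj}) the law for all local
Hubble flows is equivalent to Einstein's equations. This much is a variant of
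the familiar description of those equations by a small ball of test
particles~\cite{BB}.

The same step fails for any other entropy-area relation. Suppose that
$\tilde A$ and $N_{\rm sur}$ are functions of $H$ alone, as in (\ref{cai}), and
put $w(H)=d\tilde A/dA$. Then $d\tilde V=w\,dV$, and the law says
\begin{equation}
\label{naive}
w(H)\left(nH^2+R_{\mu\nu}u^\mu u^\nu\right)-\cN(H)=\frac{8\pi G}{n-1}[T]_u .
\end{equation}
If $w(H_1)\ne w(H_2)$, subtracting the equations for $H_1$ and $H_2$ shows that
$R_{\mu\nu}u^\mu u^\nu$ is independent of $q$ and $u$. Then so is $[T]_u$. Since
$[g]_u=2$, it follows from (\ref{inj}) that $T_{\mu\nu}$ is a constant multiple
of $g_{\mu\nu}$, so no matter is allowed except vacuum energy. To go further,
the entropy must be evaluated on the actual geometry of the screen.

We therefore need a screen that makes sense without symmetry. In a flat FRW
universe, each event lies on the Hubble spheres of many observers, one for each
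spatial direction. By homogeneity, integrating over one Hubble sphere is the
same as averaging over the pieces of all the Hubble spheres through one event
and multiplying by $A$. The second description is local, and we adopt it in
general. For each unit vector $s\perp u$ at $q$, an {\it element of radius $r$}
is a piece of hypersurface in $\Sigma$ through $q$, with normal $s$ and shape
operator $r^{-1}{\bf 1}$ at $q$. The screen is the family of these elements,
weighted by $r^{n-1}$ times the solid angle. We write $\langle\cdots\rangle$ for
the normalized average over $s$, and $Z_s$ for the projection of a spatial
tensor $Z$ onto $s^\perp$. Averages over directions are used in a related way in
\cite{PS}.

The second fundamental form of an element along the ingoing null normal $u-s$ is
$K_s-r^{-1}{\bf 1}$. For a local Hubble flow and $r=1/H$ it vanishes at $q$, so
that the element is there a piece of apparent horizon. The Gauss equation of the
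element in $\Sigma$, compared with (\ref{gauss}), then shows that its induced
metric $\gamma$ has curvature
\begin{equation}
\label{elcurv}
{\rm Riem}(\gamma)=\cR_s\qquad\text{at } q .
\end{equation}

Let the entropy be a local functional of $\gamma$, and define its response
tensor $\Theta$ by the first variation
\begin{equation}
\label{response}
\delta\tilde A=\oint\tr(\Theta\,\epsilon)\,dA,\qquad
\epsilon=\tfrac12\gamma^{-1}\delta\gamma .
\end{equation}
Write $\Theta_s$ for its value on the element with normal $s$. The quantity
$\tr[\Theta_s(K_s-r^{-1}{\bf 1})]$ is the expansion of entropy along ingoing
light rays, which replaces the expansion of area in higher curvature
gravity~\cite{KPS}. We follow the screen along the geodesic through $q$, in the
slices of constant $t$, by requiring its total entropy expansion to stay zero:
\begin{equation}
\label{marginal}
\left\langle\tr\left[\Theta_s\left(K_s-r(t)^{-1}{\bf 1}\right)\right]
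\right\rangle=0,\qquad r=1/H\ \text{ at } q .
\end{equation}
For the area law this gives $r=1/H$ at all times. In general, the
$r$-derivative of the left side at $q$ is $H^2\langle\tr\Theta_s\rangle$, and
(\ref{marginal}) determines $r(t)$ near $q$ whenever this is nonzero. On
differentiating (\ref{marginal}) at $q$, the derivative of $\Theta_s$ multiplies
a vanishing factor, so
\begin{equation}
\label{rdot}
H^2\langle\tr\Theta_s\rangle\,\dot r=-\langle\tr(\Theta_s\dot K_s)\rangle .
\end{equation}
Growth of the radius strains every element at the rate $(\dot r/r){\bf 1}$. In
accordance with (\ref{response}), we define the effective area gained per unit
time as
\begin{equation}
\label{Adot}
\frac{d\tilde A}{dt}=A\,\langle\tr\Theta_s\rangle\,\frac{\dot r}{r}
=-\frac AH\,\langle\tr(\Theta_s\dot K_s)\rangle .
\end{equation}
The last expression is regular also when $\langle\tr\Theta_s\rangle=0$, and we
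use it in that case too. In a flat FRW universe (\ref{Adot}) is exactly $4G$
times the time derivative of the entropy of the Hubble sphere. Extending
$\Theta_s$ by zero along $s$ and using the definition in (\ref{law}), we get
\begin{equation}
\label{Vdot}
\frac{d\tilde V}{dt}=-\frac VH\tr(W\dot K),\qquad
W\equiv\frac{n}{n-1}\langle\Theta_s\rangle .
\end{equation}
With (\ref{reduced}) and (\ref{bulk2}), the law of emergence at $q$ is therefore
\begin{equation}
\label{law2}
-\tr(W\dot K)=\cN+\frac{8\pi G}{n-1}[T]_u .
\end{equation}

The first nontrivial case is Gauss-Bonnet gravity, with coupling $c_2$ and
$\tilde A=\oint(1+2c_2R^{(\gamma)})\,dA$. Let ${\cal G}(Q)$ be the Einstein
tensor formed from a curvature tensor $Q$. Then
$\Theta_s={\bf 1}-4c_2{\cal G}(\cR_s)$ by (\ref{elcurv}), and
\begin{equation}
W={\bf 1}-4c_2\,\frac{n-3}{n-1}\,{\cal G}(\cR).
\end{equation}
This is not a multiple of the identity in general, so the effective volume
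responds to the whole of $\dot K$, and not only to $\dot H$. The surface count
that goes with it is
\begin{equation}
\cN=H^2\tr W-\frac{c_2}{n-1}\Big[\lambda_2(\cR)
+2(n-3)\big(B_{ijk}B^{ijk}-2b_kb^k\big)\Big],
\end{equation}
where $\lambda_2$ is the Gauss-Bonnet scalar and $b_k=B^j{}_{jk}$. Both formulas
are special cases of the Lovelock ones, which we now derive.

For a curvature tensor $Q$ in any dimension $d$, put
\begin{align}
\lambda_m(Q)&=2^{-m}\,\delta^{a_1\dots a_{2m}}_{b_1\dots b_{2m}}\,
 Q^{b_1b_2}{}_{a_1a_2}\cdots Q^{b_{2m-1}b_{2m}}{}_{a_{2m-1}a_{2m}},
 \label{lam}\\
\Pi_m(Q)^a{}_b&=2^{-m}\,\delta^{a\,a_1\dots a_{2m}}_{b\,b_1\dots b_{2m}}\,
 Q^{b_1b_2}{}_{a_1a_2}\cdots Q^{b_{2m-1}b_{2m}}{}_{a_{2m-1}a_{2m}},
 \label{Pi}
\end{align}
where $\delta$ is the determinant of Kronecker symbols, $\lambda_0=1$ and
$\Pi_0={\bf 1}$. Contracting one pair of indices in a $\delta$ of order $j+1$
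gives $d-j$ times the $\delta$ of order $j$. In particular
$\tr\Pi_m=(d-2m)\lambda_m$. The Lovelock Lagrangian
$\sum_{m=0}^Mc_m\lambda_m(R)/16\pi G$, where the argument $R$ is the spacetime
Riemann tensor, has the field equations~\cite{Lovelock}
\begin{equation}
\label{field}
\cE^\mu{}_\nu\equiv-\frac12\sum_{m=0}^Mc_m\Pi_m(R)^\mu{}_\nu
=8\pi G\,T^\mu{}_\nu ,
\end{equation}
and $\nabla_\mu\cE^{\mu\nu}=0$ identically. The entropy is the Jacobson-Myers
functional~\cite{JM},
\begin{equation}
\label{JM}
\tilde A=\oint\sum_{m=1}^Mm\,c_m\,\lambda_{m-1}({\rm Riem}(\gamma))\,dA .
\end{equation}
On a round sphere it gives the entropy in (\ref{cai}), with
$\hat c_m=c_m(n-2)!/(n-2m)!$. It is itself a Lovelock action for $\gamma$, so
the variation that gives (\ref{field}), together with (\ref{elcurv}), gives
\begin{equation}
\label{Theta}
\Theta_s=\sum_{m=1}^Mm\,c_m\,\Pi_{m-1}(\cR_s).
\end{equation}

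To average this over directions, observe that $\Pi_j(\cR_s)$, extended by zero
along $s$, can be written with $n$-dimensional indices as
\begin{equation}
\Pi_j(\cR_s)^a{}_b=2^{-j}\,s_cs^d\,
\delta^{c\,a\,a_1\dots a_{2j}}_{d\,b\,b_1\dots b_{2j}}\,
\cR^{b_1b_2}{}_{a_1a_2}\cdots\cR^{b_{2j-1}b_{2j}}{}_{a_{2j-1}a_{2j}} .
\end{equation}
Indeed, in a frame with $s=e_1$, antisymmetry forces all the other indices to
differ from $1$. The expression is only quadratic in $s$, whatever the value of
$j$. Using $\langle s_cs^d\rangle=\delta_c^d/n$ and the contraction rule, we
find $\langle\Pi_j(\cR_s)\rangle=(n-1-2j)\,\Pi_j(\cR)/n$. Hence
\begin{equation}
\label{W}
W=\frac1{n-1}\sum_{m=1}^Mm\,(n+1-2m)\,c_m\,\Pi_{m-1}(\cR).
\end{equation}
This tensor has been computed from the entropy alone.

Next we compute the Komar component of $\cE$, by the space-time splitting
familiar from the Hamiltonian formulation~\cite{TZ}. In a nonzero term of
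$\lambda_m(R)$, the index $0$ is either absent from $\delta$ or occurs exactly
once in each of its two rows. The terms without it sum to $\lambda_m(\cR)$. If
the two zeros belong to the same curvature factor, there are $m$ choices of the
factor and four choices of position, and these terms sum to
$2m\tr[\Pi_{m-1}(\cR)Y]$. If they belong to different factors, there are
$m(m-1)$ ordered choices of the factors and again four choices of position.
Since $R^{jk}{}_{0i}=-B_i{}^{jk}$, and since
$\delta^{0\,a_1a_2a_3\dots}_{b_1b_2\,0\,b_3\dots}
=\delta^{a_1a_2a_3\dots}_{b_1b_2b_3\dots}$ for spatial $a$'s and $b$'s, these
terms sum to $-\beta_m$, where
\begin{equation}
\label{beta}
\beta_m=\frac{m(m-1)}{2^{m-2}}\,
\delta^{a_1\dots a_{2m-1}}_{b_1\dots b_{2m-1}}\,
B_{a_1}{}^{b_1b_2}B^{b_3}{}_{a_2a_3}
\prod_{j=2}^{m-1}\cR^{b_{2j}b_{2j+1}}{}_{a_{2j}a_{2j+1}}
\end{equation}
for $m\ge2$, and $\beta_0=\beta_1=0$. For example,
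$\beta_2=4B_{ijk}B^{ijk}-8b_kb^k$. Altogether,
\begin{equation}
\label{split}
\lambda_m(R)=\lambda_m(\cR)+2m\tr[\Pi_{m-1}(\cR)Y]-\beta_m .
\end{equation}
From (\ref{Pi}) we have $\Pi_m(R)^0{}_0=\lambda_m(\cR)$, and so
\begin{equation}
\label{Euu}
\cE_{\mu\nu}u^\mu u^\nu=\frac12\sum_mc_m\lambda_m(\cR),\qquad
\cE^\mu{}_\mu=-\frac12\sum_m(n+1-2m)\,c_m\lambda_m(R).
\end{equation}
Inserting (\ref{split}) and (\ref{Euu}) in (\ref{bracket}) gives
\begin{equation}
\label{EK}
[\cE]_u=(n-1)\left[U-\tr(WY)\right],
\end{equation}
where
\begin{equation}
\label{U}
U=\frac1{n-1}\sum_{m=0}^Mc_m
\left[(m-1)\lambda_m(\cR)+\frac{n+1-2m}{2}\,\beta_m\right].
\end{equation}
The coefficient of the tidal tensor in (\ref{EK}) is precisely the tensor
(\ref{W}). The factor $n+1-2m$ came there from the average over directions, and
here from the spacetime trace. Because of this agreement, the growth of the
effective volume accounts for every term in $[\cE]_u$ that contains $\dot K$.
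What remains depends only on the data on $\Sigma$, and can serve as a number of
surface degrees of freedom:
\begin{equation}
\label{Nsur}
N_{\rm sur}=\frac{\alpha V}{GH}\left[\tr(WK^2)-U\right].
\end{equation}
We shall prove below that this choice is forced. Combining (\ref{ricc}),
(\ref{bulk2}), (\ref{Vdot}), (\ref{EK}) and (\ref{Nsur}), we obtain the identity
\begin{equation}
\label{master}
\alpha\frac{d\tilde V}{dt}-G\,(N_{\rm sur}-N_{\rm bulk})
=\frac{\alpha V}{(n-1)H}\,\big[\cE-8\pi G\,T\big]_u ,
\end{equation}
valid for every metric and every symmetric $T_{\mu\nu}$. Together with
(\ref{slice}) and (\ref{inj}), it proves our first result.

\medskip\noindent
{\it In any spacetime of dimension $n+1\ge4$, take the entropy (\ref{JM}) and
the surface count (\ref{Nsur}), with arbitrary couplings $c_m$. If the Lovelock
equations (\ref{field}) hold, then the law of emergence (\ref{law}) holds for
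every local Hubble flow. Conversely, if for each event $q$ and each velocity $u$
the law holds for at least one local Hubble flow, then all components of
(\ref{field}) hold.}
\medskip

No expansion in the curvature has been made, and conservation of $T_{\mu\nu}$
follows without having been assumed.

As a first application, take the comoving flow of an FRW universe with any
spatial curvature, and put $X=H^2+k/a^2$. The elements are then pieces of the
usual apparent horizons, whose extrinsic radius of curvature in the slice is
$1/H$ and whose intrinsic radius is $X^{-1/2}$. Here $B=0$, and
\begin{equation}
\lambda_m(\cR)=\frac{n!}{(n-2m)!}X^m,\qquad
\Pi_{m-1}(\cR)=\frac{(n-1)!}{(n+1-2m)!}X^{m-1}\,{\bf 1}.
\end{equation}
Thus $W=f'(X){\bf 1}$ and $U=n[Xf'(X)-f(X)]$, which gives
\begin{equation}
\label{frw}
\frac{d\tilde V}{dt}=f'(X)\frac{dV}{dt},\qquad
N_{\rm sur}=\frac{\alpha A}{GH^2}\left[f(X)-\frac k{a^2}f'(X)\right].
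\end{equation}
For $k=0$ these are exactly the expressions of \cite{Cai}. For any $k$, the law
(\ref{law}), without the extra factor of \cite{Sheykhi}, becomes
\begin{equation}
f'(X)\left(\dot H-\frac k{a^2}\right)+f(X)
=-\frac{8\pi G}{n(n-1)}\left[(n-2)\rho+np\right].
\end{equation}
Integrating with the continuity equation would fix $f(X)$ only up to a term
$C/a^2$, which has to be discarded by hand in \cite{Cai,Sheykhi}. Here one
further flow removes it. The tensor $\cE-8\pi GT$ has the perfect fluid form,
with some density $\Delta_\rho$ and pressure $\Delta_p$. By (\ref{master}), the
comoving flow gives $(n-2)\Delta_\rho+n\Delta_p=0$. A local Hubble flow with
rapidity $\eta\ne0$ relative to it gives in addition
$(\Delta_\rho+\Delta_p)\sinh^2\eta=0$. Hence $\Delta_\rho=0$, which by
(\ref{Euu}) is the Lovelock Friedmann equation~\cite{CaiKim}
\begin{equation}
\sum_{m=0}^M\hat c_m\left(H^2+\frac k{a^2}\right)^m
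=\frac{16\pi G}{n(n-1)}\,\rho .
\end{equation}

The law also extends to flows with shear. Given the expressions (\ref{Vdot}),
(\ref{W}) and (\ref{Nsur}), the proof of (\ref{master}) did not use
$K=H{\bf 1}$. If we keep these expressions as definitions, with $H=\tr K/n$,
then on any solution of (\ref{field}) the law holds at all times along every
expanding, irrotational geodesic flow. For example, consider a Bianchi I
universe with directional rates $H_1,\dots,H_n$, and let $\sigma_j$ be their
elementary symmetric polynomials. Then $B=0$,
$\lambda_m(\cR)=(2m)!\,\sigma_{2m}$, and $\Pi_{m-1}(\cR)$ is diagonal with
entries $(2m-2)!\,\partial\sigma_{2m-1}/\partial H_i$. With
$d_m=m(n+1-2m)(2m-2)!\,c_m/(n-1)$, we get
\begin{align}
\frac{d\tilde V}{dt}&=-\frac VH\sum_{m=1}^Md_m\,\dot\sigma_{2m-1},\\
\cN&=\sum_{m=1}^Md_m\left(\sigma_1\sigma_{2m-1}-2m\,\sigma_{2m}\right)
-\sum_{m=0}^M\frac{(m-1)(2m)!}{n-1}\,c_m\,\sigma_{2m}.
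\end{align}
The vacuum Kasner solution of Einstein gravity provides a check. It has
$\tr K=1/t$ and $\tr K^2=1/t^2$, so $dV/dt=nA$ and $N_{\rm bulk}=0$. The FRW
value $N_{\rm sur}=\alpha A/G$ would violate the law by a factor $n$, whereas
(\ref{Nsur}) gives $N_{\rm sur}=n\alpha A/G$, as required.

We now ask whether some other entropy, or some other surface count, could have
worked. By the {\it data} of a local Hubble flow we mean the values at $q$ of
$H$, of $D_iK_{jk}$, and of $h$ with its derivatives up to some fixed but
arbitrary order. By (\ref{gauss}) and (\ref{cod}), the data include $\cR$ and
$B$. A {\it local rule} assigns to the data a number $N_{\rm sur}$ and, for each
direction $s$, a symmetric tensor $\Theta_s$ on $s^\perp$. We require these
assignments to be smooth for $H>0$ and covariant under all changes of spatial
coordinates, including reflections. They need not be polynomial, and $\Theta_s$
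need not come from a functional. The class contains every smooth entropy-area
relation, through $\Theta_s=4GS'(A){\bf 1}$. It also contains every smooth local
functional of $\gamma$, of any derivative order, evaluated for instance on the
elements that are paraboloids in the normal coordinates of $h$. We exclude
$\dot K$ from the data, since otherwise $N_{\rm sur}$ could absorb the left side
of the law.

For any local rule, $d\tilde V/dt$ is defined by (\ref{Vdot}) and the law takes
the form (\ref{law2}). Call the rule {\it consistent} if, for every Lorentzian
metric on an open set, there is a symmetric $T_{\mu\nu}$ with
$\nabla_\mu T^{\mu\nu}=0$ such that the law holds for all local Hubble flows.
This is the usual demand on a metric theory of gravity, that all observers agree
on the source and that its conservation follow as an identity. Our second result
is the following.

\medskip\noindent
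{\it A local rule is consistent if and only if there are constants
$c_0,\dots,c_M$ such that, for all data, $W$ is given by (\ref{W}) and
$N_{\rm sur}$ by (\ref{Nsur}). In particular, the entropy of its screen grows at
the Jacobson-Myers rate, and its field equations are those of Lovelock.}
\medskip

Sufficiency follows from (\ref{master}) with $T=\cE/8\pi G$. We prove necessity
in four steps.

First, $T_{\mu\nu}$ is a tensor built locally from the metric. To see this,
apply (\ref{law2}) to the slice (\ref{slice}) with a fixed value of $H$. The
data, and also $\dot K=Y-H^2{\bf 1}$, are smooth functions of $u$ and of
finitely many derivatives of $g$ at $q$. Hence so is $[T]_u$. By (\ref{inj}) and
linear algebra, finitely many vectors $u$, with fixed components in an
orthonormal frame, suffice to recover $T_{\mu\nu}(q)$ linearly from these
numbers. Thus $T_{\mu\nu}(q)$ is unique, and is a smooth function of $g$ and its
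derivatives at $q$ up to some finite order $\ell$. By uniqueness and the
covariance of the rule, it is covariant under all diffeomorphisms that preserve
the direction of time.

Second, we show that the order can be lowered whenever $\ell\ge3$. Fix any
metric, coordinates $x^\mu$ centered at $q$, and a constant symmetric matrix
$\chi_{\mu\nu}$. We identify vectors and covectors at $q$ using the metric. For
a covector $\xi$, let $P^{\mu\nu}(\xi)$ be the first variation of
$T^{\mu\nu}(q)$ under $\delta g=\chi\,(\xi\cdot x)^\ell/\ell!$. This is a
homogeneous polynomial of degree $\ell$ in $\xi$. The variation
$\delta g=\chi\,(\xi\cdot x)^{\ell+1}/(\ell+1)!$ produces
$\delta T^{\mu\nu}=(\xi\cdot x)P^{\mu\nu}(\xi)+O(x^2)$ and leaves the connection
at $q$ unchanged. Conservation therefore requires
\begin{equation}
\label{transverse}
\xi_\mu P^{\mu\nu}(\xi)=0\qquad\text{for all }\xi .
\end{equation}
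Now take a local Hubble flow at $q$, and write its slice as $\phi=0$ with
$\partial_\mu\phi=u_\mu$ at $q$. For real $\tau$, consider
\begin{equation}
\delta g=\frac{\chi}{\ell!}
\left[(\xi\cdot x+\tau\phi)^\ell-(\xi\cdot x)^\ell\right].
\end{equation}
This vanishes on $\Sigma$, so $h$ is unchanged. Since $\ell\ge3$, it also
vanishes at $q$ together with its first and second derivatives, so $u$, $K$,
$DK$ and $\dot K$ at $q$ are unchanged. The same slice thus defines a local
Hubble flow of the varied metric, with the same data and the same $\dot K$. By
(\ref{law2}), $[T]_u$ does not change. Since
$\delta T(q)=P(\xi+\tau u)-P(\xi)$, this means
\begin{equation}
\label{shift}
[P(\xi+\tau u)]_u=[P(\xi)]_u .
\end{equation}
Setting $\xi=0$ gives $[P(u)]_u=0$, and then (\ref{transverse}) gives
$P^\mu{}_\mu(u)=0$. A homogeneous polynomial that vanishes on all future unit
timelike vectors is zero, so $P$ is traceless for every argument. Equation
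(\ref{shift}) now says that $u_\mu u_\nu P^{\mu\nu}(\xi+\tau u)$ is independent
of $\tau$. Applying (\ref{transverse}) to the covector $\xi+\tau u$, we find
\begin{equation}
\xi_\mu\xi_\nu P^{\mu\nu}(\xi+\tau u)
=\tau^2u_\mu u_\nu P^{\mu\nu}(\xi+\tau u)
=\tau^2u_\mu u_\nu P^{\mu\nu}(\xi).
\end{equation}
The coefficient of $\tau^\ell$ on the left is $\xi_\mu\xi_\nu P^{\mu\nu}(u)$. On
the right it is zero, because $\ell\ge3$. As $\xi$ and $u$ are arbitrary, $P$
vanishes identically. The tensors $\chi\otimes\xi^{\otimes\ell}$ span the space
of $\ell$-th derivatives of a metric, and the metric we started from was
arbitrary. Hence $T_{\mu\nu}$ does not depend on the $\ell$-th derivatives.
Repeating the argument, we reach $\ell\le2$.

Third, we use Lovelock's theorem~\cite{Lovelock,NN}. It states that in dimension
$n+1$ every symmetric, identically divergence-free tensor of rank two that is a
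smooth, generally covariant function of $g$, $\partial g$ and $\partial^2g$ is a
linear combination, with constant coefficients, of $\Pi_0(R),\dots,\Pi_M(R)$. In
normal coordinates our $T_{\mu\nu}$ is a function of the Riemann tensor, and the
map $x\to-x$ acts trivially on both. So $T_{\mu\nu}$ is covariant under time
reversal as well, and the theorem applies. It gives $8\pi G\,T=\cE$ for some
constants $c_m$.

Fourth, let $W_0$ and $\cN_0$ be the quantities defined by (\ref{W}) and
(\ref{Nsur}) with these constants. By (\ref{master}) they satisfy (\ref{law2})
with the same $T_{\mu\nu}$, for every metric. Subtracting the two laws gives
\begin{equation}
\tr[(W-W_0)\dot K]+\cN-\cN_0=0 .
\end{equation}
For a metric $-dt^2+h_{ij}(t,x)dx^idx^j$, the data on $t=0$ depend only on $h$
and $\partial_th$ there, and all possible data arise in this way. By changing
$\partial_t^2h$ we can make $\dot K$ any symmetric tensor while keeping the data
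fixed. Hence $W=W_0$ and $\cN=\cN_0$, which completes the proof.

This result sharply restricts the entropy. Suppose that a consistent local rule,
however it depends on the curvature elsewhere, reproduces a relation $S(A)$ on
the Hubble spheres of flat FRW universes. Then (\ref{frw}) gives
$4GS'(A)=f'(H^2)$, with $f$ a polynomial of degree at most $[n/2]$. Integrating,
$S$ is the Lovelock entropy in (\ref{cai}) up to an additive constant. In four
spacetime dimensions only
\begin{equation}
S=\frac{c_1A}{4G}+{\rm const}
\end{equation}
remains. Thus, although every function $S(A)$ has a law of emergence in an FRW
universe~\cite{BKM}, the nonlinear Tsallis, Barrow, R\'enyi, Kaniadakis and
logarithmically corrected entropies have no consistent local extension. A
related difficulty is known in Jacobson's approach, where such entropies lead to
an area dependent Newton constant~\cite{LGO}, and a covariant completion has
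been proposed by adding a scalar field~\cite{Gohar}. Theories with extra fields
lie outside our hypotheses.

The result also answers the second question of \cite{Cai}. The entropy
determines $W$, and hence $c_1,\dots,c_M$. It therefore determines
$N_{\rm sur}$ in every spacetime, up to the term $\alpha Vc_0/[(n-1)GH]$, which
amounts to moving a vacuum energy from $N_{\rm bulk}$ to $N_{\rm sur}$. In
particular, the expression postulated in (\ref{cai}) is the only possible one.
It equals $4\alpha S$ for all $H$ only if $m(n-1)=n+1-2m$ for every nonzero
coupling, that is, only for $m=1$. The origin of the difference can be read from
(\ref{Nsur}). For a local Hubble flow, the first term is $\alpha/G$ times the
effective volume that the screen would gain per unit time if it simply expanded
with the flow, as one sees by putting $\dot r/r=H$ in (\ref{Adot}). It measures
the response of the entropy to a dilation, and weights each Lovelock term by its
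scaling dimension $n+1-2m$. The second term contains the energy densities of the
individual Lovelock terms with the weights $m-1$, which also appear in the
Lovelock Smarr formula~\cite{KRT}, and a gravitomagnetic part $\beta_m$ that
comoving FRW observers do not see.

In summary, we have formulated the law of emergence for freely falling observers
in an arbitrary spacetime. It reduces to Cai's law in a flat FRW universe,
covers spatial curvature with no extra factor and no integration constant, and
is equivalent to the complete Lovelock equations. Conversely, every consistent
local rule gives the Jacobson-Myers entropy rate and the surface count
(\ref{Nsur}). We close with two limitations. The first is that our screen is
local. It is a family of horizon elements through one event, and its effective
volume is defined through its rate of growth. We have not shown that a law of
the form (\ref{law}) holds for a finite closed horizon in a general spacetime.
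Nor have we given a microscopic meaning to (\ref{Nsur}), which, like
$N_{\rm bulk}$, can have either sign. The second is that the uniqueness proof
concerns purely metric rules that depend on the data specified above. It does
not cover entropies that contain $\dot K$, such as the Wald entropy of $f(R)$
gravity, or rules with second or higher spatial derivatives of $K$. Whether a
non-equilibrium form of the law exists for those cases beyond FRW symmetry
remains open.

\end{document}
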